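\documentclass{amsart}
\usepackage{amssymb}

\title[Strichartz estimates on polygons with a power gain]{Strichartz estimates on rational polygonal domains beyond the semiclassical time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
On a general polygon, Strichartz estimates for the Schr\"odinger equation are known with a loss of $1/p$ derivatives, and this loss has been expected not to be optimal. We lower it by a positive amount, for all admissible exponents with $2<p<\infty$, on every rational polygonal domain that satisfies a Diophantine condition. The class contains all rational triangles, all regular polygons, and almost every polygon with prescribed rational angles. The domain may be bounded or exterior, with Dirichlet or Neumann conditions, and nothing is assumed about trapping or collinear vertices. The proof follows diffracted wave packets for a time that exceeds the semiclassical one by a power of the frequency.
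\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Strichartz estimates for the Schr\"odinger equation
\begin{equation}\label{eq:S}
\left\{
\begin{aligned}
(i\partial_t+\Delta)u(t,x)&=0,\\
u(0,x)&=f(x)
\end{aligned}
\right.
\end{equation}
on polygonal domains in which geodesics may be trapped. A \emph{polygonal domain} is a connected open set $\Omega\subset\RR^2$, bounded or not, whose boundary consists of finitely many disjoint simple closed polygonal curves. The operator $\Delta$ is the Dirichlet or Neumann Laplacian, and $\mathcal H^s$ is the domain of $(1-\Delta)^{s/2}$. The exponents $(p,q)$ are \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac2p+\frac2q=1,\qquad 2<p\le\infty .
\end{equation}

Baskin, Marzuola and Wunsch \cite{BMW} proved the estimates without loss outside a non-trapping polygon with no three collinear vertices. They combined the local smoothing estimate of \cite{BW} with Ford's estimates on cones \cite{Ford}. On a bounded or trapping domain that smoothing estimate is not available. What remains is the theorem of Blair, Ford, Herr and Marzuola \cite{BFHM}, which loses $1/p$ derivatives because a solution of frequency $\lambda$ is followed only for time $1/\lambda$. Those authors expressed the belief that this loss is due to the method \cite[Remark 1.3]{BFHM}. To our knowledge it has been lowered only for rectangles and for the triangles that tile the plane by reflection. There the problem reduces to a flat torus \cite{B93,BD} and no diffraction occurs. We lower it for a large class of domains that do diffract.

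Our geometric hypotheses are as follows. Let $\mathcal G$ be the group generated by the reflections in the lines containing the sides of $\Omega$, and let $G\subset O(2)$ be the group of linear parts. The domain is \emph{rational} if $G$ is finite, that is, if all sides make angles in $\pi\mathbb Q$ with each other. We call a rational domain \emph{Diophantine} if there are $c>0$ and $A\ge0$ such that every nontrivial translation in $\mathcal G$ that is a product of at most $n$ of these reflections has length at least $cn^{-A}$.

This condition is mild. Rotate a rational domain so that the unit normals $n_j$ to its sides are algebraic, and let the sides lie on the lines $\{z\cdot n_j=h_j\}$. The translation part of a word of length $n$ is $\sum_jh_jw_j$, where $w_j$ is a sum of at most $n$ vectors from the finite set $2Gn_j$. If the $h_j$ are algebraic, Liouville's inequality gives the Diophantine condition. This covers all rational triangles, all regular polygons, and all domains built from the squares of a grid, such as the L-shaped membrane.

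For general $h=(h_j)$, there are only $n^{O(1)}$ tuples $(w_j)$, and each nonzero one satisfies $\max_j|w_j|\gtrsim n^{-A_0}$ for a fixed $A_0$, again by Liouville. The $h$ in a bounded set with $|\sum h_jw_j|\le n^{-A}$ therefore have measure $O(n^{A_0-A})$. By Borel--Cantelli, almost every domain with prescribed rational angles is Diophantine.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a Diophantine rational polygonal domain, bounded or exterior, with Dirichlet or Neumann boundary conditions. For each admissible $(p,q)$ with $p<\infty$ there is $\delta>0$, depending only on $p$ and $A$, such that
\[
\|e^{it\Delta}f\|_{L^p([0,1];L^q(\Omega))}\le C\|f\|_{\mathcal H^{1/p-\delta}} .
\]
\end{theorem}

\begin{remark}
Put $T=\lambda^\kappa$ with $\kappa>0$ small. If the $1/p$ loss were nearly attained, the solution would concentrate on a wave packet, or in a very small ball, in many of the $T$ intervals of length $1/\lambda$ that make up $[0,T/\lambda]$. We show that such concentrated states cannot recur.

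The difficult case is a packet of size about $\lambda^{-1/2}$ running along a row of collinear vertices. Each vertex splits it by an amount of order one, and it may meet about $T$ of them, so we do not attempt to build a parametrix. Instead we prove that little of its mass passes much closer than $\lambda^{-1/2}$ to a vertex. A commutator argument then shows that, whatever happens transversally, the packet disperses \emph{along its direction of motion} as in the plane.
\end{remark}

\begin{remark}
The gain $\delta$ is very small, and we do not settle the question of \cite{BFHM} for all polygons. The Diophantine condition ensures that two paths between the same points with almost the same displacement have exactly the same displacement. Without it, the pieces of a packet might follow paths of slightly different lengths in a way that undoes the dispersion. We are not able to exclude this.
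\end{remark}

\section{Estimates for the model problems}

Let $C(\alpha)$ be the flat cone with metric $dr^2+r^2d\theta^2$, $\theta\in\RR/\alpha\ZZ$, so that $C(2\pi)=\RR^2$. On every surface below, $H$ is the Friedrichs extension of $-\Delta$ and $P=\sqrt H$. An unlabelled norm is that of $L^2$. We use two published results.

\begin{theorem}[Ford \cite{Ford}; Tao \cite{Tao}]\label{thm:model}
\
\begin{enumerate}
\item[(i)] On $C(\alpha)$ we have $\|e^{-itH}\|_{L^1\to L^\infty}\lesssim|t|^{-1}$, and $\|e^{-itH}f\|_{L^p(\RR;L^q)}\lesssim\|f\|$ for admissible $(p,q)$.
\item[(ii)] If $f,g\in L^2(\RR^2)$ have Fourier supports in discs of radius $O(\mu)$ whose distance is comparable to $\mu$, then
\[
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^{7/4}(\RR\times\RR^2)}\lesssim\mu^{-2/7}\|f\|\,\|g\| .
\]
\end{enumerate}
\end{theorem}

We also need the standard scale-invariant form of local smoothing on a cone (compare \cite[Lemma 1]{BMW}). Let $\Pi_\Lambda$ be the projection onto the angular modes $e^{i\ell\theta}$, $\ell\in(2\pi/\alpha)\ZZ$, with $|\ell|\le\Lambda$. It commutes with $H$.

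\begin{lemma}\label{lem:cone}
Let $\chi$ be bounded and supported in $[\frac14,4]$, let $B$ be the ball of radius $\rho$ about the apex of $C(\alpha)$, and put $\Lambda=10\lambda\rho$. Then
\[
\int_\RR\|\chi(P/\lambda)e^{-itH}f\|_{L^2(B)}^2\,dt\lesssim\frac\rho\lambda\|f\|^2,
\qquad
\|1_B\,\chi(P/\lambda)(1-\Pi_\Lambda)\|\lesssim\Lambda e^{-\Lambda/2}.
\]
\end{lemma}

\begin{proof}
On the mode $\ell$ the solution is $\int e^{-itk^2}J_{|\ell|}(kr)a(k)\,k\,dk$. The uniform bound $|J_\ell(x)|\lesssim|x^2-\ell^2|^{-1/4}$ gives $\int_0^XJ_\ell(x)^2x\,dx\lesssim X$. With Plancherel's theorem in $t$ this proves the first estimate. For the second, bound the Hilbert--Schmidt norm on each mode, using $|J_\ell(x)|\le(ex/2\ell)^\ell\le e^{-\Lambda/2}$ for $\ell\ge\Lambda$ and $x\le4\lambda\rho$.
\end{proof}

\begin{remark}
The $1/p$ loss on smooth compact manifolds is due to Burq, G\'erard and Tzvetkov \cite{BGT}. Logarithmic gains under curvature assumptions were obtained by Blair, Huang and Sogge \cite{BHS} and by Huang and Sogge \cite{HS}. Like them, we combine bilinear estimates on short time intervals with a decay estimate on a longer one. Estimates without loss in the presence of hyperbolic trapping are proved in \cite{BGH,Laf}. Those results do not apply to polygons, whose periodic orbits are not hyperbolic. The use of bilinear estimates to detect concentration, as in Lemma \ref{lem:conc}, goes back to Bourgain \cite{B98} and Moyua, Vargas and Vega \cite{MVV}. Discarding a small set of bad directions, as in Lemma \ref{lem:escape}, is an idea familiar from Sogge and Zelditch \cite{SZ}.
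\end{remark}

\section{Local smoothing and return estimates on the unfolded surface}

\subsection{Unfolding}
Let $\sigma_e\in G$ be the linear part of the reflection in the side $e$. Following \cite{ZK}, form $M$ from $\overline\Omega\times G$ by identifying $(x,g)$ with $(x,g\sigma_e)$ for $x\in e$. The charts $(x,g)\mapsto gx$ differ by translations. So $M$ is a translation surface with a finite set $\Sigma$ of cone points, whose angles are multiples of $2\pi$. Lifting $f$ to $(\det g)f(x)$, or to $f(x)$, identifies the Dirichlet, or Neumann, Laplacian with the restriction of $-H$ to an invariant subspace of $L^2(M)$. It suffices to prove Theorem \ref{thm:main} on $M$.

Fix $c_0\in(0,1)$ with two properties. For $v\in\Sigma$, the ball $B(v,10c_0)$ is isometric to a ball about the apex of a cone. The ball $B(x,r)$ is a Euclidean disc whenever $r\le\min(10c_0,\dist(x,\Sigma))$. Put $\rho(x)=\min(c_0,\dist(x,\Sigma))$.

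The \emph{period} of a closed path in $M$ is its total displacement in the charts. A closed path of length $L$ is homotopic to one that crosses $O(1+L)$ sides. Up to the action of $G$, its period is the translation obtained by composing the corresponding reflections.

Let $\Mh\to M$ be the covering defined by the kernel of the period homomorphism. We write $\Sigma$ for its cone points too. On $\Mh$ the charts combine into a single-valued $1$-Lipschitz map $Z:\Mh\to\RR^2$. The Diophantine condition says that two distinct lifts $x,x'\in\Mh$ of the same point satisfy
\begin{equation}\label{eq:D}
|Z(x)-Z(x')|\gtrsim(1+\dist(x,x'))^{-A}.
\end{equation}
By packing in $\RR^2$, a ball of radius $L\ge1$ in $\Mh$ contains $O(L^{2A+2})$ lifts of any given point. Hence it contains $O(L^{2A+2})$ cone points.

\subsection{Conventions}
Let $\lambda$ be large and $T=\lambda^\kappa$, where $\kappa>0$ is small in terms of $A$. In $T^C$, the exponent depends only on $A$ and may change from line to line. \emph{Negligible} means $O(\lambda^{-N})$ for all $N$. A function is \emph{concentrated} in a set if its $L^2$ norm outside the set is negligible.

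Choose smooth cutoffs $0\le\beta_0,\beta_1,\beta_2\le1$, supported in $[\frac12,2]$, $[\frac13,3]$, $[\frac14,4]$ respectively, each equal to $1$ on the support of the previous one. We abbreviate $\beta_j(P/\lambda)$ to $\beta_j$.

We use finite propagation speed for $\cos(\tau P)$ in the usual way \cite{CGT}. Let $h$ be supported in $[\lambda/8,8\lambda]$, with $|h^{(j)}|\lesssim\nu^{-j}$ and $1\le\nu\le\lambda$. Fix $\epsilon>0$. By nonstationary phase, the Fourier transform of $h(|k|)e^{-itk^2}$ is negligible outside $[-r,r]$, where $r=20\lambda|t|+\lambda^\epsilon/\nu$. Truncating it gives the following principle.
\begin{itemize}
\item[(L)] Up to a negligible error, $h(P)e^{-itH}f$ is supported within distance $r$ of the support of $f$. It can be computed on any surface that is isometric to the given one on this neighborhood.
\end{itemize}
The error is a rapidly decreasing function of $P$ applied to $f$, so it is negligible in every $L^q$ with $q\ge2$.

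Principle (L) transfers the model estimates to $M$ and $\Mh$. If $f$ has spectrum in $[\lambda/4,4\lambda]$ and $I$ has length $L/\lambda$ with $L\ge1$, then
\begin{equation}\label{eq:smooth}
\int_I\|e^{-itH}f\|^2_{L^2(B(v,\rho))}\,dt\lesssim\frac{L\rho}\lambda\|f\|^2,\qquad v\in\Sigma,\quad\rho\ge\lambda^{-1}.
\end{equation}
For $\rho\ge c_0$ this is just conservation of mass. In the same way, a partition of unity and Theorem \ref{thm:model}(i) give the estimate of \cite{BFHM}, whether or not $M$ is compact:
\begin{equation}\label{eq:BFHM}
\|\beta_0e^{-itH}f\|_{L^p([0,1];L^q(M))}\lesssim\lambda^{1/p}\|f\| .
\end{equation}

\subsection{The return estimate}
We measure concentration with two kinds of \emph{test functions}.

\smallskip
\emph{Type I.} These satisfy $\|\varphi\|\le1$ and are supported in a ball $B(x_1,\rho)$. Either $x_1\in\Sigma$ and $\rho=2\lambda^{-3/4}$, or $\dist(x_1,\Sigma)\ge\frac12\lambda^{-3/4}$ and $\rho=\lambda^{-49/50}$.

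\smallskip
\emph{Type II (packets).} In a chart centered at a point $x_1\notin\Sigma$, these have the form
\[
\varphi(z)=\mu\,e^{i\xi\cdot z}a(\mu z),\qquad(\lambda/\rho(x_1))^{1/2}\le\mu\le\lambda^{99/100}.
\]
Here $\xi\in\RR^2$, and $\hat a$ lies in a fixed bounded subset of $C_c^\infty(B(0,2))$. We cut $\varphi$ off to $B(x_1,\rho(x_1))$. This changes it negligibly, since
\begin{equation}\label{eq:mu}
\mu^2\ge\lambda,\qquad\mu\rho(x_1)\ge\lambda/\mu\ge\lambda^{1/100}.
\end{equation}

\begin{theorem}[Return estimate]\label{thm:return}
Let $\kappa$ be sufficiently small. If $\varphi,\varphi'$ are test functions on $M$ of the same type and $T^{1/2}\le\lambda|t|\le T$, then
\[
|\ang{\beta_1^2e^{-itH}\varphi,\varphi'}|\lesssim T^{-1/16}.
\]
\end{theorem}

The proof occupies the rest of this section and takes place on $\Mh$. Fix a lift of $\varphi$, with center $x_1$. A compactly supported solution of the wave equation on $\Mh$ pushes forward to a solution on $M$. So the truncation behind (L) shows that, up to a negligible error,
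\begin{equation}\label{eq:lift}
\ang{\beta_1^2e^{-itH}\varphi,\varphi'}_M=\sum_{x_2}\ang{\beta_1^2e^{-itH}\varphi,\varphi'_{x_2}}_{\Mh}.
\end{equation}
Here $x_2$ runs over the lifts of the center of $\varphi'$ within distance $30T$ of $x_1$, and $\varphi'_{x_2}$ is the corresponding lift of $\varphi'$. There are $O(T^C)$ terms.

\subsection{Waves of small angular momentum}
Let $o\in\Mh$, and let $C_o=C(\alpha)$ be the tangent cone at $o$, with Laplacian $H_o$. Put $d=c_0$ if $o\in\Sigma$, and $d=\rho(o)/3$ otherwise. We identify $B(o,3d)$ with a ball in $C_o$.

The exponential map $\exp$ is defined at $(r,\theta)\in C_o$ if the geodesic with direction $\theta$ meets no cone point at distances in $(0,r]$. It is a local isometry away from the apex, and $Z(\exp(r,\theta))=Z(o)+re^{i\theta}$ for a suitable origin of $\theta$. In particular, $\exp$ is at most $(\alpha/2\pi)$-to-one.

If $u=\Pi_\Lambda u$ with $\Lambda\ge1$, then for every set $\Theta$ of angles Bernstein's inequality in $\theta$ gives
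\begin{equation}\label{eq:bern}
\|u\|^2_{L^2(\{\theta\in\Theta\})}\lesssim\Lambda|\Theta|\,\|u\|^2 .
\end{equation}

\begin{lemma}\label{lem:escape}
Suppose $d\ge\lambda^{-4/5}$, $\Lambda\ge1$ and $\eta:=\Lambda^2/(\lambda d)\le1$. Let $f=\Pi_\Lambda f\in L^2(C_o)$ have $\|f\|\le1$, have spectrum in $[\lambda/4,4\lambda]$, and be concentrated in $B(o,d/100)$. Regard $f$ also as a function on $\Mh$, by restricting it to $B(o,d)$. Then for $|t|\le T/\lambda$ and every measurable $E\subset\Mh$,
\[
\|e^{-itH}f\|_{L^2(E)}\lesssim\|e^{-itH_o}f\|_{L^2(\exp^{-1}E)}+T^C\eta^{1/8}.
\]
\end{lemma}

\begin{proof}
Let $u=e^{-itH_o}f$ and $\varepsilon=\eta^{1/4}/\Lambda$. There are $n=O(T^C)$ directions whose geodesic meets a cone point within distance $50T$. Choose $0\le b(\theta)\le1$ equal to $1$ within $\varepsilon$ of these directions and supported within $3\varepsilon$ of them, with $|b^{(j)}|\lesssim\varepsilon^{-j}$. Let $\zeta$ be a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
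\[
\chi=\big(1-\zeta(r/d)b(\theta)\big)\big(1-\zeta(r/25T)\big).
\]
The support of $\chi$ is a compact subset of the domain of $\exp$.

Let $W(t)$ be the push-forward of $\chi u(t)$ by $\exp$, obtained by summing over preimages. Since $\chi=1$ near the apex, $W$ lies in the domain of $H$. Moreover $W(0)-f$ is negligible, and $(i\partial_t+\Delta)W$ is the push-forward of $[\Delta,\chi]u$. Push-forward is bounded on $L^2$. By Duhamel's formula it suffices to prove
\begin{equation}\label{eq:source}
\int_{|t|\le T/\lambda}\|[\Delta,\chi]u\|\,dt\lesssim T^C\eta^{1/8}.
\end{equation}

By (L), the terms in which the second factor of $\chi$ is differentiated are negligible. The other radial derivatives of $\chi$ produce a term supported in $\{d\le r\le2d,\ \theta\in\operatorname{supp}b\}$. Applying \eqref{eq:bern} to $u$ and $\partial_ru$ bounds its norm by
\[
O\big(\lambda d^{-1}(\Lambda n\varepsilon)^{1/2}\big).
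\]
The angular derivatives of $\chi$ produce a term supported in $r\ge d$. It equals $r^{-2}$ times a function of norm $O(\Lambda\varepsilon^{-1}+\varepsilon^{-2})$.

If $o\notin\Sigma$, then $C_o$ is the plane. Nonstationary phase shows that in the region $r\ge d$ the functions $u$ and $\nabla u$ are negligible, except where $r$ is comparable to $\lambda|t|$. The left side of \eqref{eq:source} is therefore at most a constant times
\[
(\Lambda n\varepsilon)^{1/2}+\frac{\Lambda\varepsilon^{-1}+\varepsilon^{-2}}{\lambda d}=n^{1/2}\eta^{1/8}+\eta^{3/4}+\eta^{1/2}.
\]
If $o\in\Sigma$, then $d=c_0$, and integrating trivially in $t$ gives $O(T)$ times the same quantity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return} for type I]
Take $o=x_1$ and $\Lambda=10\lambda\rho$, where $\rho$ is the radius in the definition of $\varphi$. In the two cases we have $\eta\lesssim\lambda^{-1/2}$ and $\eta\lesssim\lambda^{1/25-1/4}$ respectively, so $\eta\lesssim\lambda^{-1/5}$.

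By (L) and Lemma \ref{lem:cone}, $\beta_1^2\varphi$ differs negligibly from $f=\Pi_\Lambda\beta_1^2\varphi$, computed on $C_o$. This $f$ is concentrated in $B(o,2\rho)$, so Lemma \ref{lem:escape} applies. Up to an error negligible in $L^2$, the function $f$ has $L^1$ norm $O(\lambda^{-3/4})$.

If $E$ is the support of $\varphi'_{x_2}$, then $\exp^{-1}E$ has area $O(\lambda^{-3/2})$. The dispersive estimate in Theorem \ref{thm:model}(i) now bounds each term of \eqref{eq:lift} by a constant times
\[
\lambda^{-3/2}|t|^{-1}+T^C\lambda^{-1/40}.
\]
The sum is $O(T^C\lambda^{-1/40})$, which suffices when $\kappa$ is small.
\end{proof}

\subsection{Wave packets}
Let $\varphi,\varphi'$ be packets with scales $\mu,\mu'$. By symmetry we may assume $\mu\le\mu'$. Set
\[
s=\lambda|t|,\qquad\nu=\mu s^{-1/2},\qquad R=T^{1/10}/\nu,\qquad w=\lambda^{-1/400}/\mu .
\]
Write $\beta_1(\cdot/\lambda)^2=\sum_hh^2$, where the real functions $h$ are supported in intervals $[k_h-\nu,k_h+\nu]$ with bounded overlap, and $|h^{(j)}|\lesssim\nu^{-j}$. For given $h$ and $x_2$, put
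\[
k=k_h,\qquad\psi=h(P)\varphi,\qquad\psi'=h(P)\varphi'_{x_2}.
\]
The term of \eqref{eq:lift} with index $x_2$ equals $\sum_h\ang{e^{-itH}\psi,\psi'}$. By (L), $\psi$ and $\psi'$ are concentrated in $B(x_1,R)$ and $B(x_2,R)$.

By \eqref{eq:mu} we have $R\le T/\mu\ll\rho(x_1)$. So $\psi$ agrees, up to a negligible error, with the Euclidean function $h(|D|)\varphi$. In particular $\psi$ is negligible unless $|k-|\xi||\lesssim\mu$. We consider only the $O(s^{1/2})$ functions $h$ for which this holds.

Put $e=\xi/|\xi|$. Normalize $Z(x_1)=0$, and write $Z=(Z_1,Z_2)$, where $Z_2$ is the component along $e$.

The first step is an improvement of \eqref{eq:smooth} for this solution. It holds no matter how many times the packet has already been diffracted.

\begin{lemma}\label{lem:avoid}
For every cone point $v\in\Mh$,
\[
\Big(\int_{|\tau|\le T/\lambda}\|e^{-i\tau H}\psi\|_{L^2(B(v,4w))}^2\,d\tau\Big)^{1/2}\lesssim T^C\lambda^{-1/1600}\Big(\frac w\lambda\Big)^{1/2}.
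\]
\end{lemma}

\begin{proof}
It suffices to treat one interval $J=[\tau_0,\tau_0+c/\lambda]$, with $c$ a small constant. Let $F\in L^2(J\times B(v,4w))$ have norm $1$. Since $\psi=\beta_2\psi$,
\[
\int_J\ang{e^{-i\tau H}\psi,F(\tau)}\,d\tau=\ang{\psi,e^{i\tau_0H}f},\qquad f=\int_Je^{i(\tau-\tau_0)H}\beta_2F(\tau)\,d\tau .
\]
By (L), $f$ is concentrated in $B(v,c_0/100)$ and may be computed on $C_v$. Lemma \ref{lem:cone} and duality give $\|f\|\lesssim(w/\lambda)^{1/2}$. They also show that $f-\Pi_\Lambda f$ is negligible for $\Lambda=40\lambda w$, since $\lambda w\ge\lambda^{3/400}$.

We apply Lemma \ref{lem:escape} with $o=v$ and $E=B(x_1,R)$. Here $\eta\lesssim\lambda w^2\le\lambda^{-1/200}$ by \eqref{eq:mu}. If $\exp(r,\theta)\in E$, then $r\ge\rho(x_1)/2$, and $re^{i\theta}$ lies in a fixed disc of radius $R$. So $\theta$ lies in a set of measure $O(R/\rho(x_1))$, and \eqref{eq:bern} gives
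\[
|\ang{\psi,e^{i\tau_0H}f}|\lesssim\Big(\frac w\lambda\Big)^{1/2}\Big(\big(\Lambda R/\rho(x_1)\big)^{1/2}+T^C\lambda^{-1/1600}\Big).
\]
Finally,
\[
\frac{\Lambda R}{\rho(x_1)}\lesssim T\lambda^{-1/400}\frac{\lambda}{\mu^2\rho(x_1)}\le T\lambda^{-1/400}.\qedhere
\]
\end{proof}

The second step shows that, in the coordinates $Z$, the function $\psi$ travels with the free velocity $2ke$.

\begin{lemma}\label{lem:transport}
Let $10R\le a_2\le a_1$. If $|Z_1(x_2)|\ge a_1$ or $|Z_2(x_2)-2tk|\ge a_2$, then
\[
|\ang{e^{-itH}\psi,\psi'}|\lesssim|t|\Big(\frac{\nu+\lambda^{-1}w^{-2}}{a_2}+\frac1{wa_1}+\frac1{a_2^2}\Big)\|\psi\|\,\|\psi'\|+T^C\lambda^{-1/1600}.
\]
\end{lemma}

\begin{proof}
Let $u(\tau)=e^{-i\tau H}\psi$ and $u'(\tau)=e^{-i(\tau-t)H}\psi'$. Take $K_0\in C_c^\infty(B(0,1))$ with integral $1$, and put
\[
K(z)=w^{-2}K_0(z/w)e^{ik\,e\cdot z}.
\]
At points of $\Mh$ at distance greater than $w$ from $\Sigma$, the convolution $V=K*u$ is defined in the translation charts. It solves the Schr\"odinger equation there. Translations preserve measure, so Young's inequality holds for such convolutions.

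Write $D=-i\nabla$. The kernel $(D-ke)^\gamma K$ has $L^1$ norm $O(w^{-|\gamma|})$, and $\nabla K$ has $L^1$ norm $O(\lambda)$. We use the identity
\[
2k(D_2-k)=(|D|^2-k^2)-|D-ke|^2
\]
together with $\|(H-k^2)u\|\lesssim\lambda\nu\|\psi\|$. In the region where $V$ is defined, they give
\begin{equation}\label{eq:V}
\|V\|\lesssim\|\psi\|,\quad\|D_1V\|\lesssim w^{-1}\|\psi\|,\quad\|(D_2-k)V\|\lesssim(\nu+\lambda^{-1}w^{-2})\|\psi\| .
\end{equation}

Let $\zeta$ vanish within $2w$ of $\Sigma$ and equal $1$ at distance at least $3w$ from $\Sigma$, with $|\nabla^j\zeta|\lesssim w^{-j}$. Let $g_0\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$. Define
\[
g=g_0\Big(\frac{Z_1}{a_1}\Big)g_0\Big(\frac{Z_2-2\tau k}{a_2}\Big),\qquad\mathcal I(\tau)=\ang{g\zeta V(\tau),u'(\tau)}.
\]
At $\tau=0$ we have $g\zeta=1$ on $B(x_1,2R)$. Also $\widehat K=1+O(w\mu)$ on the Fourier support of $\psi$. Hence
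\[
\mathcal I(0)=\ang{e^{-itH}\psi,\psi'}+O(\lambda^{-1/400}).
\]
At $\tau=t$, the hypothesis implies that $g$ vanishes on $B(x_2,R)$. Hence $\mathcal I(t)$ is negligible.

Since $g\zeta V$ lies in the domain of $H$, we have $|\mathcal I'|=|\ang{(i\partial_\tau+\Delta)(g\zeta V),u'}|$. A direct computation gives
\begin{gather*}
(i\partial_\tau+\Delta)(g\zeta V)=\zeta\big(2i\,\partial_2g\,(D_2-k)V+2i\,\partial_1g\,D_1V+V\Delta g\big)+\mathcal E,\\
\mathcal E=2\nabla\zeta\cdot\nabla(gV)+gV\Delta\zeta .
\end{gather*}
By \eqref{eq:V}, the term multiplied by $\zeta$ contributes the first part of the asserted bound.

The function $\mathcal E$ is supported in the disjoint balls $B(v,3w)$, $v\in\Sigma$. As $|\nabla g|\lesssim\lambda$ and $w^{-1}\le\lambda$,
\[
\|\mathcal E\|_{L^2(B(v,3w))}\lesssim\frac\lambda w\|u\|_{L^2(B(v,4w))}.
\]
By (L), the cone points farther than $30T$ from $x_1$ contribute negligibly. For each of the remaining $O(T^C)$ cone points, apply Cauchy--Schwarz in $\tau$, with Lemma \ref{lem:avoid} for $u$ and \eqref{eq:smooth} for $u'$. This gives
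\[
\int_{|\tau|\le|t|}|\ang{\mathcal E,u'}|\,d\tau\lesssim T^C\,\frac\lambda w\cdot\lambda^{-1/1600}\Big(\frac w\lambda\Big)^{1/2}\cdot\Big(\frac w\lambda\Big)^{1/2}=T^C\lambda^{-1/1600}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return} for type II]
By \eqref{eq:D}, we can choose $a_1=cT^{-A}$ so that the points $Z(x_2)$ occurring in \eqref{eq:lift} are more than $6a_1$ apart. At most one of them lies within $3a_1$ of $2t\xi$. Call that lift exceptional. Note that
\[
|2t\xi-2tke|\lesssim|t|\mu\le T\lambda^{-1/100}\ll a_1 .
\]

If $x_2$ is not exceptional, Lemma \ref{lem:transport} applies for every $h$ with $a_2=a_1$. Each of $|t|\nu$, $|t|\lambda^{-1}w^{-2}$, $|t|w^{-1}$ and $|t|$ is at most $T\lambda^{-3/400}$. So these lifts contribute $O(T^C\lambda^{-1/1600})$ in total.

For the exceptional lift take $a_2=|t|\mu s^{-1/4}$. Then $a_2\le a_1$. By \eqref{eq:mu} we have $|t|\mu^2\ge s$, so
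\[
R/a_2\le T^{1/10}s^{-1/4}\le T^{-1/40}.
\]
Moreover
\[
\frac{|t|\nu}{a_2}=s^{-1/4},\qquad\frac{|t|}{a_2^2}\le s^{-1/2},\qquad\frac{|t|}{\lambda w^2a_2}=s^{1/4}\lambda^{1/200}\frac\mu\lambda\le T\lambda^{-1/200}.
\]
Since $\sum_h\|\psi\|\|\psi'\|\lesssim1$, Lemma \ref{lem:transport} shows that the $h$ with $|Z_2(x_2)-2tk_h|\ge a_2$ contribute
\[
O\big(s^{-1/4}+T^C\lambda^{-1/1600}\big).
\]

The remaining $k_h$ lie in an interval of length $\mu s^{-1/4}\ge\nu$. Now $|\hat\varphi|\lesssim\mu^{-1}$, and $\hat\varphi$ is supported in a disc of radius $2\mu$. This disc meets an annulus of thickness $O(\mu s^{-1/4})$ about the origin in a set of area $O(\mu^2s^{-1/4})$. So the sum of $\|\psi\|^2$ over the remaining $h$ is $O(s^{-1/4})$, and by Cauchy--Schwarz they contribute $O(s^{-1/8})$.

As $s\ge T^{1/2}$, the total is $O(T^{-1/16}+T^C\lambda^{-1/1600})$. This proves the theorem when $\kappa$ is small.
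\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\|f\|\le1$ and $u=e^{-itH}\beta_0f$ on $M$. We first show that a large $L^4$ norm forces correlation with a test function.

\begin{lemma}\label{lem:conc}
Let $I$ be an interval of length $1/\lambda$, and put
\[
m=\lambda^{-1}+\sup\{|\ang{u(t),\varphi}|:\ t\in I,\ \varphi\text{ a test function}\}.
\]
Then $\|u\|^4_{L^4(I\times M)}\lesssim(\log\lambda)^3m^{1/2}$.
\end{lemma}

\begin{proof}
Note that $m\lesssim1$. We treat the neighborhoods of the cone points and the rest of $M$ separately.

\emph{Near a cone point $v$.} Put $r=\lambda^{-3/4}$ and divide $I$ into intervals $J$ of length about $r/100\lambda$. Choose $t_J\in J$ minimizing $m_J=\|u(t_J)\|_{L^2(B(v,2r))}$. Then $m_J\le m$, and $\sum_Jm_J^2\lesssim1$ by \eqref{eq:smooth}. By (L) and Theorem \ref{thm:model}(i), up to negligible errors,
\[
\|u\|^4_{L^4(I\times B(v,r))}\lesssim\sum_Jm_J^4\lesssim m^2 .
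\]

\emph{Away from the cone points.} Cover $\{\dist(\cdot,\Sigma)\ge\lambda^{-3/4}\}$ by balls $B=B(x,\rho(x)/20)$ centered in this set, such that the dilates $5B$ have bounded overlap. The radii fall into $O(\log\lambda)$ dyadic classes. Fix one class, with radii comparable to $r$.

Divide $I$ into intervals $J$ of length $cr/\lambda$, with $c$ a small constant. Choose $t_J\in J$ minimizing $\sum_Bm_{B,J}^2$, where $m_{B,J}=\|u(t_J)\|_{L^2(5B)}$. By \eqref{eq:smooth}, or by conservation of mass when $r$ is comparable to $c_0$,
\begin{equation}\label{eq:sum}
\sum_{B,J}m_{B,J}^2\lesssim1 .
\end{equation}

Let $U$ be the solution on $\RR^2$ whose value at time $t_J$ is $\beta_1(|D|/\lambda)(\chi_Bu(t_J))$, where $\chi_B$ equals $1$ on $4B$ and is supported in $5B$. By (L), $u-U$ is negligible on $J\times3B$. These errors can be summed over $B$ even if $M$ is not compact. Indeed, each consists of the restriction to $3B$ of one negligible function on $M$, plus a term that is negligible relative to $m_{B,J}$. By \eqref{eq:sum}, it remains to prove
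\begin{equation}\label{eq:euc}
\|U\|^4_{L^4(J\times B)}\lesssim(\log\lambda)^2m^{1/2}m_{B,J}^2 .
\end{equation}

We use a smooth Whitney decomposition of $U^2$. For each $\mu$, take a smooth partition of unity $\{\omega_Q\}$ adapted to the grid of squares $Q$ of side $\mu$, with $\omega_Q$ supported in the doubled square. Let $S_\mu=\sum\omega_Q\otimes\omega_{Q'}$, summed over the pairs whose centers are within $10\mu$ of each other. Then $S_{2\mu}=1$ on the support of $S_\mu$, so $S_{2\mu}-S_\mu=S_{2\mu}(1-S_\mu)$.

Let $\mu_0=(\lambda/r_B)^{1/2}$, where $r_B$ is the radius of $B$, and telescope upward from $\mu_0$. This writes $U^2$ as a sum of $O(\log\lambda)$ terms of the form
\[
\sum_iU_iU_i',
\]
each associated with a dyadic scale $\mu_0\le\mu\lesssim\lambda$. Here $U_i$ and $U_i'$ are smooth frequency projections of $U$ to discs of radius at most $2\mu$, at distance $O(\mu)$ from each other. Within each term the discs have bounded overlap. The two discs of a pair are at distance $\gtrsim\mu$, except in the first term, which comes from $S_{\mu_0}$.

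Let $W$ be a bump function equal to $1$ on $B$ and supported in $2B$. Since $\mu r\gtrsim\lambda^{1/8}$, the Fourier transform of $W$ is negligible outside $B(0,\mu)$. Orthogonality in the space variables gives, up to an error negligible relative to $m_{B,J}^4$,
\[
\Big\|W\sum_iU_iU_i'\Big\|^2_{L^2(J\times\RR^2)}\lesssim\sum_i\|U_iU_i'\|^2_{L^2(J\times2B)}.
\]

For $(t,x)\in J\times2B$, we have $U_i(t,x)=\mu\ang{U(t),\varphi}$, where $\varphi(z)=\mu e^{i\xi\cdot z}a(\mu z)$ in a chart centered at $x$. The cutoffs determine the bounded family of profiles $a$ in the definition of type II. If $\mu\le\lambda^{99/100}$, then $\varphi$ is of type II. Otherwise it is concentrated in $B(x,\lambda^{-49/50})$, and so is a bounded multiple of a function of type I up to a negligible error. In both cases $\varphi$ is concentrated in $3B$, where $U$ may be replaced by $u$. Therefore
\[
|U_i|+|U_i'|\lesssim\mu m\qquad\text{on }J\times2B .
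\]

For a separated pair, Theorem \ref{thm:model}(ii) now gives
\[
\|U_iU_i'\|^2_{L^2(J\times2B)}\lesssim(\mu m)^{1/2}\|U_iU_i'\|_{L^{7/4}}^{7/4}\lesssim m^{1/2}\big(\|U_i(t_J)\|\,\|U_i'(t_J)\|\big)^{7/4}.
\]
For the first term we use instead
\[
\|U_iU_i'\|^2_{L^2(J\times2B)}\lesssim\mu_0^2m^2|J|\,\|U_i(t_J)\|^2\lesssim m^2\|U_i(t_J)\|^2 .
\]
In both cases the sum over $i$ is $O(m^{1/2}m_{B,J}^2)$. The triangle inequality over the $O(\log\lambda)$ terms gives \eqref{eq:euc}.
\end{proof}

We can now finish the proof. Take $T$ to be an integer comparable to $\lambda^\kappa$, and divide $[0,T/\lambda]$ into intervals $I_1,\dots,I_T$ of length $1/\lambda$. Let $m_j$ be the quantity of Lemma \ref{lem:conc} for $I_j$.

Choose any times $t_j\in I_j$ and any test functions $\varphi_j$, all of the same type. Put $\Psi_j=e^{it_jH}\beta_1\varphi_j$, so that $\ang{u(t_j),\varphi_j}=\ang{\beta_0f,\Psi_j}$. We always have $|\ang{\Psi_j,\Psi_l}|\lesssim1$. Theorem \ref{thm:return} improves this to $O(T^{-1/16})$ when $|j-l|\ge T^{1/2}+1$. Schur's test for the Gram matrix gives
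\[
\sum_j|\ang{u(t_j),\varphi_j}|^2\lesssim T^{1/2}+T^{15/16}.
\]
Taking suprema and adding the two types, we get $\sum_jm_j^2\lesssim T^{15/16}$. By Lemma \ref{lem:conc} and H\"older's inequality,
\[
\|u\|^4_{L^4([0,T/\lambda]\times M)}\lesssim(\log\lambda)^3\,T^{3/4}\Big(\sum_jm_j^2\Big)^{1/4}\lesssim(\log\lambda)^3\,T^{63/64}.
\]
Summing over $O(\lambda/T)$ translates of this time interval, we obtain
\begin{equation}\label{eq:L4}
\|\beta_0e^{-itH}f\|_{L^4([0,1]\times M)}\lesssim\lambda^{1/4-\delta_0}\|f\|,\qquad\delta_0=\kappa/300 .
\end{equation}

Every admissible pair with $p<\infty$, other than $(4,4)$, lies strictly between $(4,4)$ and another admissible pair. Interpolating \eqref{eq:L4} with \eqref{eq:BFHM} therefore gives the bound $\lambda^{1/p-2\delta}$ in $L^pL^q$, for some $\delta>0$ depending only on $p$ and $A$. We sum over dyadic $\lambda$ by the triangle inequality and treat bounded frequencies by Sobolev embedding. This proves Theorem \ref{thm:main}. \qed

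\begin{remark}
The polygon was used only to produce $M$ and \eqref{eq:D}. The theorem therefore holds on every compact translation surface satisfying \eqref{eq:D}, and in particular on every square-tiled surface.
\end{remark}

\section{A nonlinear application}

Consider the quintic equation
\begin{equation}\label{eq:nls}
i\partial_tu+\Delta u=\pm|u|^4u,\qquad u(0)=f\in\mathcal H^s .
\end{equation}
With a loss of $1/p$ derivatives, the contraction argument of \cite{BGT} requires $s>3/4$. Our estimate lowers this threshold.

\begin{corollary}
For $\Omega$ as in Theorem \ref{thm:main}, there are $s_0<3/4$ and $p>4$ with the following property. If $s_0<s<1$ and $f\in\mathcal H^s$, then \eqref{eq:nls} has a unique solution in
\[
C([0,t_0];\mathcal H^s)\cap L^p([0,t_0];L^\infty(\Omega)).
\]
Here $t_0>0$ depends only on $\|f\|_{\mathcal H^s}$, and the solution depends on $f$ in a locally Lipschitz way.
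\end{corollary}

\begin{proof}
For admissible $(p,q)$ with $p>4$, interpolating \eqref{eq:L4} with conservation of mass gives the factor $\lambda^{(1-4\delta_0)/p}$ in $L^pL^q$. The standard bound $\|e^{-H/\lambda^2}\|_{L^q\to L^\infty}\lesssim\lambda^{2/q}$ for the heat semigroup then yields
\[
\|e^{it\Delta}f\|_{L^p([0,1];L^\infty)}\lesssim\|f\|_{\mathcal H^s},\qquad s>s_0:=1-\frac{1+4\delta_0}p .
\]
Choose $p$ so close to $4$ that $\frac12<s_0<\frac34$.

For $\frac12<s<1$, the space $\mathcal H^s$ is $H_0^s(\Omega)$ or $H^s(\Omega)$, according to the boundary condition. Put $N=\|u\|_{L^\infty}+\|v\|_{L^\infty}$. The Gagliardo form of the norm gives
\[
\big\||u|^4u-|v|^4v\big\|_{\mathcal H^s}\lesssim N^4\|u-v\|_{\mathcal H^s}+N^3\big(\|u\|_{\mathcal H^s}+\|v\|_{\mathcal H^s}\big)\|u-v\|_{L^\infty}.
\]
H\"older's inequality in time gains a factor $t_0^{1-4/p}$. So for small $t_0$ the Duhamel map is a contraction on a ball of the stated space. The same estimate gives uniqueness and Lipschitz dependence.
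\end{proof}

\end{document}
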